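# The regularity threshold for convergence to equilibrium in a one-dimensional $p$-Laplacian reaction-diffusion problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how smooth the reaction term must be for the Zelenyak–Matano convergence theorem to hold for $u_t=(|u_x|^{p-2}u_x)_x+f(u)$ on a bounded interval. All bounded solutions converge, for all $f$ of class $C^s$, if and only if $s\ge p-1$. In particular, for every $p>2$ there is a continuously differentiable bistable $f$ for which an open set of initial data produces a front that moves back and forth for ever. For $1<p\le2$, which includes the semi-linear heat equation, we also find the exact condition on the modulus of continuity of $f$.

## 1 Introduction

This paper concerns the large-time behaviour of bounded solutions to

$$u_t=(|u_x|^{p-2}u_x)_x+f(u)\quad\text{on }(0,L)\times(0,\infty),\tag{1}$$

$$u(0,t)=u(L,t)=0\qquad\text{or}\qquad u_x(0,t)=u_x(L,t)=0,\tag{2}$$

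where $1<p<\infty$, $L>0$ and $f:\mathbb R\to\mathbb R$ is continuous. We call this problem [P]. A solution *converges* if $u(\cdot,t)$ tends to an equilibrium in $C^1[0,L]$ as $t\to\infty$. For $s=k+\alpha$, with $k\ge0$ an integer and $0<\alpha\le1$, we write $\mathcal C^s=C^{k,\alpha}_{\rm loc}(\mathbb R)$, so that $\mathcal C^1$ is the locally Lipschitz class.

Our first result is that every bounded solution to [P] converges for every $f\in\mathcal C^s$ if and only if $s\ge p-1$. For $p>2$, convergence fails for a bistable $f$ which lies in every $\mathcal C^s$ with $s<p-1$, and for an open set of initial data, although [P] is then well posed and order preserving. Our second result is that, for $1<p\le2$, convergence holds for all $f$ with a given concave modulus of continuity $g$ if and only if

$$\int_0^1\frac{dr}{(r\,g(r))^{1/p}}=\infty.\tag{3}$$

Thus for $u_t=u_{xx}+f(u)$ the modulus $r\log^b(1/r)$ guarantees convergence exactly when $b\le2$, whereas Osgood's uniqueness condition requires $b\le1$. No Hölder exponent below one is sufficient. The precise statements are Theorems 7, 13 and 14.

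For $p=2$ and regular $f$, convergence is the theorem of Zelenyak [19] and Matano [12]; see also [10]. It can fail in higher dimensions when $f$ depends on $x$ [14, 15], and for degenerate equations in non-divergence form [18].

For degenerate diffusion in one dimension, stabilization goes back to [1]. The closest earlier work is that of Feireisl and Simondon [7], who proved convergence for a class of one-dimensional degenerate problems. Quasilinear equations are treated by gradient inequalities in [4]. The particular difficulty in [P] is that an equilibrium may be constant on subintervals, called *flat cores*, whose lengths can be varied. This produces continua of equilibria of large dimension. They are described by Takeuchi and Yamada [17] for $f=|u|^{q-2}u(1-|u|^r)$, and by Folino, Plaza and Strani [9] for $f=u(1-u^2)|1-u^2|^{n-2}$. Theorem 7 covers both families, although we claim no priority for individual model nonlinearities. We know of no earlier non-convergent bounded solution to [P], for any $p$, and of no earlier determination of either threshold.

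Several of our tools are classical. Weighted Lyapunov functionals are due to Zelenyak [19]; see [11] for degenerate versions. The deduction of convergence from a gradient inequality is that of Łojasiewicz and Simon [16]. We also use the Modica–Mortola splitting of the energy as in [3, 9], a doubling argument as in [13], travelling wave barriers as in [8], and local barriers from the theory of dead cores [5].

In Section 2 we show that the first integral of the stationary equation takes a single value on any $\omega$-limit set. In Section 3 we prove a gradient inequality at equilibria with flat cores, and deduce convergence. In Section 4 we construct the oscillating fronts and obtain the two thresholds. Section 5 records two remaining questions.

## 2 Gradient Structure

We write $p'=p/(p-1)$, $\varphi(z)=|z|^{p-2}z$ and $F(y)=\int_0^yf$. The letter $C$ denotes positive constants which may change from line to line, and $a\asymp b$ means $C^{-1}b\le a\le Cb$. Let $\mathcal D$ be the set of $v\in C^1[0,L]$ which satisfy the chosen boundary condition and have $\varphi(v')\in W^{1,2}(0,L)$. Put $\mathcal Lv=(\varphi(v'))'+f(v)$.

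A *bounded solution* to [P] is a bounded weak solution in $C([0,\infty);L^2)\cap L^p_{\rm loc}([0,\infty);W^{1,p})$, with $W_0^{1,p}$ in the Dirichlet case. We use two known facts about bounded weak solutions of $u_t-(\varphi(u_x))_x=q$ and (2), where $q\in L^\infty$.

**(R1)** We have $u\in W^{1,2}_{\rm loc}((0,\infty);L^2)$. For almost every $t$, $u(t)\in\mathcal D$ and the equation holds in $L^2$ [2, Theorem 3.6].

**(R2)** For each $t_0>0$, the functions $u$ and $u_x$ are bounded and uniformly Hölder continuous on $[0,L]\times[t_0,\infty)$. The bounds depend only on $p$, $L$, $t_0$, $\|u\|_\infty$ and $\|q\|_\infty$.

Here (R2) is the interior gradient estimate of [6, Chapters VIII and IX], applied after odd or even reflection across the endpoints.

Define

$$H(y,z)=\frac{|z|^p}{p'}+F(y),\qquad\text{so that}\qquad (H(v,v'))'=v'\,\mathcal Lv\quad\forall v\in\mathcal D.\tag{4}$$

An *equilibrium* is a function $\psi\in\mathcal D$ with $\mathcal L\psi=0$. By (4), $H(\psi,\psi')$ is then a constant, which we denote by $h(\psi)$.

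For a non-negative $\rho\in C^1(\mathbb R)$, set

$$P(y,m)=\int_0^m\rho\Big(\frac{|k|^{p'}}{p'}+F(y)\Big)dk,\qquad \Phi(y,z)=zP(y,\varphi(z))-\int_0^{H(y,z)}\rho,$$

and $E_\rho(v)=\int_0^L\Phi(v,v')\,dx$. The choice $\rho=1$ gives the energy $E(v)=\int_0^L(|v'|^p/p-F(v))\,dx$.

**Lemma 1.** *(i) If $u$ is a bounded solution to [P] and $0<t_1<t_2$, then*

$$E_\rho(u(t_2))-E_\rho(u(t_1))=-\int_{t_1}^{t_2}\!\!\int_0^L\rho(H(u,u_x))\,u_t^2\,dx\,dt.\tag{5}$$

*(ii) Let $\psi$ be an equilibrium, and let $\rho$ vanish near $h(\psi)$. Then $E_\rho(v)=E_\rho(\psi)$ for all $v$ which satisfy the boundary condition and are sufficiently close to $\psi$ in $C^1[0,L]$.*

*Proof.* The functions $P$ and $\Phi$ are $C^1$, with $\Phi_z=P(y,\varphi(z))$ and $\Phi_y=zP_y(y,\varphi(z))$. In particular $\Phi$ is convex in $z$. For $v\in\mathcal D$ we have

$$(\Phi_z(v,v'))'-\Phi_y(v,v')=\rho(H(v,v'))\,\mathcal Lv.$$

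Since $\Phi_z(y,0)=0$, integration by parts against a difference of elements of $\mathcal D$ produces no boundary terms. Hence, by convexity, for $v,\tilde v\in\mathcal D$ in a bounded subset of $C^1$,

$$E_\rho(\tilde v)-E_\rho(v)\ge-\int_0^L\rho(H(v,v'))\,\mathcal Lv\,(\tilde v-v)\,dx-o(1)\|\tilde v-v\|_2,$$

where $o(1)\to0$ uniformly as $\|\tilde v-v\|_{C^1}\to0$. Apply this to $u(t)$ and $u(t+\tau)$, in both orders. Divide by $\tau$, integrate over $(t_1,t_2)$ and let $\tau\to0^+$. By (R1) and (R2), the two inequalities give (5).

For (ii), let $v$ be close to $\psi$. Then $P_m$ vanishes near each point $(v(x),\varphi(v'(x)))$. Therefore $\Phi_z(v,v')$ is a $C^1$ function of $x$, with derivative $v'P_y=\Phi_y(v,v')$. It follows that the derivative of $E_\rho$ vanishes along the segment from $\psi$ to $v$. ∎

Let $\omega(u)$ denote the set of limit points of $u(t)$ in $C^1[0,L]$ as $t\to\infty$. By (R2), the closure of $\{u(t):t\ge1\}$ in $C^1$ is compact. The $L^2$ and $C^1$ topologies therefore coincide on it.

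**Proposition 2.** *For any continuous $f$ and any bounded solution $u$ to [P], the set $\omega(u)$ is non-empty, compact and connected, and consists of equilibria. Both $E$ and $h$ are constant on it.*

*Proof.* The topological statements follow from (R2). By (5) with $\rho=1$, $E(u(t))$ decreases to a limit and $\int_1^\infty\|u_t\|_2^2\,dt<\infty$. If $u(t_n)\to\psi$, choose $t_n'\in[t_n,t_n+1]$ with $\|\mathcal Lu(t_n')\|_2\to0$. Then $u(t_n')\to\psi$, so $\psi$ is an equilibrium.

Suppose that $\psi_1,\psi_2\in\omega(u)$ and $h(\psi_1)<h_*<h(\psi_2)$. Take $\rho(k)=(k-h_*)_+^2$. Choose $t_1<t_*<t_2$ with $u(t_1)$ and $u(t_2)$ close to $\psi_1$, and $u(t_*)$ close to $\psi_2$. By Lemma 1(ii), both sides of (5) vanish.

The set $\mathcal T=\{t\in[t_1,t_2]:\min_xH(u,u_x)>h_*\}$ is open. It contains $t_*$, but neither $t_1$ nor $t_2$, and $u_t=0$ on it. So $u(t)=u(t_*)$ on the component of $\mathcal T$ containing $t_*$, and hence at its endpoints. These endpoints then belong to $\mathcal T$, which is a contradiction. ∎

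## 3 Convergence to Equilibrium

We say that $a\in\mathbb R$ has *order* $\gamma\ge0$ if $|f(a+y)|\asymp|y|^\gamma$ for small $y\ne0$. Order zero means that $f(a)\neq0$. A zero $a$ of $f$ is *accessible* if, for some $r>0$ and one choice of sign,

$$\int_0^r\big(F(a)-F(a\pm y)\big)_+^{-1/p}\,dy<\infty,$$

where $0^{-1/p}=\infty$. In this section we prove convergence under the following hypothesis.

**(H)** $f$ is continuous, and every accessible zero of $f$ has an order.

### 3.1 Equilibria and Flat Cores

**Lemma 3.** *Assume (H). Let $\psi$ be a non-constant equilibrium, and put $W=h(\psi)-F$. Then $\{\psi'=0\}$ has finitely many components $K_j$. The value $a_j$ of $\psi$ on $K_j$ has an order $\gamma_j<p-1$, is not a local minimum of $F$, and satisfies*

$$|W(a_j+y)|\asymp|y|^{1+\gamma_j}\quad\text{for small }y.\tag{6}$$

*For given values of $h(\psi)$ and $\psi(0)$, there are at most countably many such $\psi$ for which every $K_j$ is a point.*

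*Proof.* We have $|\psi'|^p=p'W(\psi)$. So $W\ge0$ on the range of $\psi$, and its zeros there are the critical values of $\psi$. These form a null set, by Sard's theorem. The area formula then shows that the integral of $(p'W)^{-1/p}$ over the range is at most $L$.

Consequently each critical value $a$ either has $f(a)\ne0$ or is an accessible zero. In both cases it has an order $\gamma$. Since $f$ has a constant sign on each side of $a$, (6) follows, and integrability forces $1+\gamma<p$. On a side of $a$ which lies in the range we have $W>0$, so $a$ is not a local minimum of $F$.

By (6) there are finitely many critical values. Each component of $\{\psi'\ne0\}$ which contains neither $0$ nor $L$ is mapped onto a gap between consecutive critical values. Its length is therefore bounded below, and so there are finitely many components.

On a component with left endpoint $x_1$ we have $x-x_1=\big|\int_{\psi(x_1)}^{\psi(x)}(p'W)^{-1/p}\big|$, until $\psi$ reaches the next zero of $W$ or $x$ reaches $L$. Thus, if every $K_j$ is a point, $\psi$ is determined by $h(\psi)$, $\psi(0)$ and the finite sequence of signs of $\psi'$. ∎

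**Proposition 4.** *Assume (H). If a bounded solution $u$ to [P] does not converge, then $\omega(u)$ contains a non-constant equilibrium with a flat core, that is, with some $K_j$ of positive length.*

*Proof.* We first show that $\psi(0)$ is the same for all $\psi\in\omega(u)$. Only the Neumann case needs proof. There $F(\psi(0))=h(\psi)$, which is constant on $\omega(u)$ by Proposition 2.

Suppose that the values $\psi(0)$ fill a non-degenerate interval. Then $f=0$ on this interval. If $a$ is an interior point, the equilibrium with $\psi(0)=a$ is the constant $a$. Moreover $\frac{d}{dt}\|u-a\|_2^2=-2\int|u_x|^p\le0$ whenever $u(t)$ is close to $a$. Hence $u(t)\to a$, contrary to assumption.

Finally, $\omega(u)$ is connected and has more than one point, so it is uncountable. At most one of its elements is constant, and Lemma 3 completes the proof. ∎

### 3.2 A Gradient Inequality

We first show that an approximate equilibrium which stays near one of the values $a_j$ must be very close to it.

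**Lemma 5.** *Suppose that $a$ is not a local minimum of $F$, and that $|f(a+y)|\asymp|y|^\gamma$ for $0<|y|\le r_0$, with $0\le\gamma<p-1$. Put*

$$\nu=\frac1{1+\gamma}-\frac1p>0,\qquad \frac1b=\frac1{p'}-\frac\nu2=1-\frac1{2p}-\frac1{2(1+\gamma)}\in(0,1).$$

*Let $J$ be a compact interval, and let $v\in C^1(J)$ satisfy $\varphi(v')\in W^{1,2}(J)$, $|v-a|\le r_0$ and $\|\mathcal Lv\|_{L^2(J)}\le\delta$. Put $N=|v-a|^{1+\gamma}+|v'|^p$. Then, with $C$ independent of $J$, $v$ and $\delta$,*

$$N(x)\le C\delta^b\qquad\text{whenever }x\in J\text{ and }\operatorname{dist}(x,\partial J)\ge C(\max_JN)^\nu.$$

*Proof.* We claim that there is $K$ with the following property. If $n=N(x_0)>K\delta^b$ and $[x_0-Kn^\nu,x_0+Kn^\nu]\subset J$, then $N$ takes the value $2n$ on this interval.

If not, take counterexamples $v_i$, $x_i$, $n_i$ with $K_i\to\infty$, and set

$$y_i(z)=n_i^{-1/(1+\gamma)}\big(v_i(x_i+n_i^\nu z)-a\big),\qquad|z|\le K_i.$$

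The quantity $|y_i|^{1+\gamma}+|y_i'|^p$ is at most $2$, and equals $1$ at $z=0$. Also $(\varphi(y_i'))'=-q_i+e_i$, where

$$q_i=n_i^{-\gamma/(1+\gamma)}f(v_i),\qquad|q_i|\asymp|y_i|^\gamma,\qquad\|e_i\|_2\le K_i^{-1/b}.$$

Along a subsequence, $y_i\to y$ in $C^1_{\rm loc}(\mathbb R)$ and $q_i\rightharpoonup q$ weakly in $L^2_{\rm loc}$. Here $y$ and $y'$ are bounded, $y\not\equiv0$, and $(\varphi(y'))'=-q$.

If $\gamma=0$, then $q$ has one sign and is bounded away from zero. This contradicts the boundedness of $y'$.

If $\gamma>0$, we may assume by symmetry that $f<0$ to the right of $a$. Then $y$ is strictly convex wherever it is positive. So $y_+$ is convex and bounded, hence constant, hence zero. Thus $y\le0$, and $q$ has one sign on $\mathbb R$, with $|q|\asymp|y|^\gamma$. It follows that $y$ is convex or concave, and so constant. Then $q=0$ and $y=0$, which is again a contradiction. The claim follows.

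Now suppose that $N(x)>K\delta^b$ and $\operatorname{dist}(x,\partial J)>K(1-2^{-\nu})^{-1}(\max_JN)^\nu$. Starting from $x$, the claim can be applied indefinitely without leaving $J$, because the successive distances are bounded by a geometric sum. This makes $N$ unbounded on $J$, which is impossible. ∎

**Proposition 6.** *Assume (H), and let $\psi$ be a non-constant equilibrium with a flat core. There are $\kappa,C>0$ such that*

$$E(v)-E(\psi)\le C\|\mathcal Lv\|_2^{1+\kappa}\tag{7}$$

*for all $v\in\mathcal D$ sufficiently close to $\psi$ in $C^1[0,L]$.*

*Proof.* Since $E$ is bounded near $\psi$, it suffices to bound the left side by $C\delta^{1+\kappa}$ whenever $\|\mathcal Lv\|_2\le\delta$ and $0<\delta\le1$. We use the notation of Lemma 3. Let $\nu_j$, $b_j$, $N_j$ be the quantities of Lemma 5 at $a_j$, and put $\kappa=\min_j\{1/2,\ \nu_j/2,\ b_j-1\}$.

Choose disjoint compact intervals $J_j$, each a neighbourhood of $K_j$ in $[0,L]$. We take them so small that Lemma 5 and (6) apply on $J_j$ to all $v$ near $\psi$, and that $J_j$ contains $0$ or $L$ only if $K_j$ does. Outside these intervals, $v'$ has the sign of $\psi'$ and is bounded away from zero. Set

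$$A=\frac{|v'|^p}{p'},\qquad D=A-W(v)=H(v,v')-h(\psi),\qquad M=(p'W_+)^{1/p'}.$$

Then

$$E(v)+h(\psi)L=\int_0^LM(v)|v'|\,dx+\int_0^LR\,dx,\qquad R=p'A-D-p'A^{1/p}(A-D)_+^{1/p'}.\tag{8}$$

Taylor's theorem for $|D|\le A/2$, and a direct bound otherwise, give

$$R\le C\min\{|D|,\ D^2/A\}.\tag{9}$$

For $v=\psi$ we have $R=0$.

*Step 1: the size of $D$.* Apply Lemma 5 on a flat core. If $v$ is close enough to $\psi$, then $|D|\le CN_j\le C\delta^{b_j}$ at its midpoint. By (4), the oscillation of $D$ is at most $C\delta$. Hence $|D|\le C\delta$ on $[0,L]$.

For $\delta\le\eta\le1$, let $I_j(\eta)$ be the convex hull of $\{x\in J_j:A\le\eta\}$, which may be empty. The maximum of $|v-a_j|$ over $I_j(\eta)$ is attained at an endpoint or at a zero of $v'$. At such a point $|W(v)|\le A+|D|\le C\eta$. Using (6) and $A=W(v)+D$, we obtain $N_j\le C\eta$ throughout $I_j(\eta)$. Lemma 5 now gives

$$N_j\le C\delta^{b_j}\ \text{ on }I_j(\eta),\text{ except on a set of measure at most }C\eta^{\nu_j}.\tag{10}$$

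*Step 2: the remainder.* Take $\eta=\delta^{1/2}$. By (10), the integral of $|D|$ over $I_j(\eta)$ is at most $C\delta^{b_j}+C\delta^{1+\nu_j/2}$. Outside these intervals, $D^2/A\le C\delta^{3/2}$. So (9) yields $\int_0^LR\,dx\le C\delta^{1+\kappa}$.

*Step 3: the main term.* Let $\Gamma'=M$, and take $\eta=\delta$. Since $M(v)|v'|\le CN_j$, its integral over $I_j(\delta)$ is at most $C\delta^{b_j}+C\delta^{1+\nu_j}$. On $I_j(\delta)$ we also have

$$|\Gamma(v)-\Gamma(a_j)|\le C\delta^{1/(1+\gamma_j)+1/p'}=C\delta^{1+\nu_j}.$$

The function $v$ is monotone on each component of $J_j\setminus I_j(\delta)$. Therefore

$$\int_{J_j}M(v)|v'|\,dx\le\sum_{x\in\partial J_j\setminus K_j}|\Gamma(v(x))-\Gamma(a_j)|+C\delta^{1+\kappa}.\tag{11}$$

An endpoint of $J_j$ which lies in $K_j$ has been omitted from the sum. Such a point is $0$ or $L$. In the Dirichlet case $v=a_j$ there, and in the Neumann case it belongs to $I_j(\delta)$.

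Let $(x_1,x_2)$ be a maximal interval on which $\psi'\neq0$, say $\psi'>0$. Its part outside the $J_j$ is an interval with endpoints $x_1'<x_2'$, on which $v$ increases. If $x_1$ lies in some $K_j$, then $v(x_1')>\psi(x_1)$. Otherwise $x_1'=x_1=0$, the boundary condition is of Dirichlet type, and $v(0)=\psi(0)$. The corresponding statements hold at $x_2$. Hence the integral of $M(v)|v'|$ over $(x_1',x_2')$ and the adjacent terms of the sums in (11) add up to exactly $\Gamma(\psi(x_2))-\Gamma(\psi(x_1))$. Summing over these intervals,

$$\int_0^LM(v)|v'|\,dx\le\int_0^LM(\psi)|\psi'|\,dx+C\delta^{1+\kappa}.$$

With (8) and Step 2, this proves (7). ∎

### 3.3 Convergent Solutions to [P]

**Theorem 7.** *If $f$ satisfies (H), then every bounded solution to [P] converges.*

*Proof.* Suppose that $u$ does not converge, and let $\psi$ be given by Proposition 4. The function $e(t)=E(u(t))-E(\psi)$ decreases to zero. It is positive, since otherwise $u$ would eventually be stationary. By (5) and (7), there is $r>0$ such that

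$$\|u_t\|_2\le-C\frac{d}{dt}\,e(t)^{\kappa/(1+\kappa)}$$

for almost every $t\ge1$ with $\|u(t)-\psi\|_2<r$. Choose $t_0\ge1$ with $\|u(t_0)-\psi\|_2+Ce(t_0)^{\kappa/(1+\kappa)}<r$. Then $u(t)$ stays in this ball for $t\geq t_0$, and $\int_{t_0}^\infty\|u_t\|_2\,dt<\infty$. So $u(t)$ converges in $L^2$, and hence in $C^1$, a contradiction. ∎

A *concave modulus* is a continuous, concave, non-decreasing function $g$ on $[0,\infty)$ with $g(0)=0$ and $g>0$ elsewhere. We write $f\in\mathcal C^g$ if, on each bounded interval, $|f(y)-f(\tilde y)|\le Cg(|y-\tilde y|)$.

**Corollary 8.** *Every bounded solution to [P] converges if $f\in\mathcal C^{p-1}$, or if $f\in\mathcal C^g$ and $g$ satisfies (3).*

*Proof.* Let $f(a)=0$. In the first case, Taylor's theorem shows that either $a$ has an integer order or $|f(a+y)|\le C|y|^{p-1}$. The latter bound implies that $a$ is not accessible. In the second case $|F(a\pm y)-F(a)|\le Cyg(y)$, so no zero is accessible. ∎

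## 4 Oscillating Fronts

We begin with an informal description. We use a balanced bistable $f$ whose standing front has finite width. Away from the front, the solution follows $y'=f(y)$ towards $-1$ on the left and towards $1$ on the right. We delay it at levels $z_n$ which lie alternately near $-1$ and near $1$. The side which is lagging is slowly invaded by the other, and each delay is timed so that the front travels a fixed distance. The errors made in successive stages will be summable.

### 4.1 The Nonlinearity

We treat two cases together.

**(I)** $p>2$ and $g(r)=r^{p-1}\log^{5p}(e^{5p}+1/r)$.

**(II)** $1<p\le2$ and $g$ is a concave modulus for which (3) fails.

In both cases $g$ is non-decreasing and is locally Lipschitz on $(0,\infty)$. The integral $\Lambda(d)=\int_0^d(rg(r))^{-1/p}dr$ is finite, and

$$g(kr)\le k^pg(r),\qquad\Lambda(kr)\le k\Lambda(r)\qquad\forall k\ge1.\tag{12}$$

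Let $\theta_n=n^{-2}$ for $n\ge n_0$, with $n_0$ large. Choose $0<d_n\le2^{-n^2}$ such that

$$d_{n+1}\le\theta_nd_n,\qquad\sum_{k\ge n}\Lambda(d_k)\le C\theta_n^3.\tag{13}$$

In case (I) we take $d_n=2^{-n^2}$, for which $\Lambda(d_n)\le Cn^{-8}$. Put

$$z_n=(-1)^n(1-d_n),\qquad\alpha_n=z_n-(-1)^n\theta_nd_n,\qquad\beta_n=z_n+(-1)^n\theta_nd_n.$$

Let $I_n$ be the interval between $\alpha_n$ and $\beta_n$, so that $\alpha_n$ is its end nearer to $0$. Let $Z=\{\pm1\}\cup\{z_n:n\geq n_0\}$.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $(-\frac12,\frac12)$. Write $\chi_n(y)=\chi((y-z_n)/d_n)$. Given numbers $0\le e_n\le\theta_nd_n$, define

$$\zeta(y)=\sum_n\chi_n(y)\sqrt{(y-z_n)^2+e_n^2}+\Big(1-\sum_n\chi_n(y)\Big)(1-|y|),\qquad\tfrac12\le|y|\le1.$$

This function is Lipschitz, and $\operatorname{dist}(y,Z)\le\zeta(y)\le3(1-|y|)$. By (13), each interval $J$ in its domain contains an open interval of length $|J|/3$ which misses $Z$. Hence

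$$\int_Jg(\zeta)\,dy\ge C^{-1}|J|\,g(|J|).\tag{14}$$

Let $w_n$ be the integral of $g(\zeta)$ over the interval between $z_n$ and $(-1)^n$, computed with all $e_k=0$. Put $\tau_n=1/w_n$. Then $w_n\asymp d_ng(d_n)$.

In case (II) we take every $e_n=0$. In case (I) we choose $e_n\in(0,\theta_nd_n)$ so that

$$\int_{I_n}\frac{dy}{g(\zeta)}=\tau_n.\tag{15}$$

This is possible by continuity. Indeed, the integral tends to infinity as $e_n\to0$, because $p>2$. At $e_n=\theta_nd_n$ it equals $d_n^{2-p+o(1)}$, whereas $\tau_n=d_n^{-p+o(1)}$.

Now set $f(y)=\operatorname{sgn}(y)g(\zeta(y))$ for $\frac12\le|y|\le1$, and $f(y)=0$ for $|y|\ge1$. Extend $f$ across $[-\frac12,\frac12]$, smoothly in case (I) and as a Lipschitz function in case (II), so that $yf(y)>0$ for $0<|y|\le\frac12$ and $\int_{-1}^1f=0$. Define

$$W(y)=F(1)-F(y),\qquad\sigma=\int_{-1}^1(p'W)^{1/p}dy,\qquad X(y)=\int_0^y(p'W)^{-1/p}.$$

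The function $W$ vanishes at $\pm1$, increases on $[-1,0]$ and decreases on $[0,1]$. By (14),

$$W(y)\asymp(1-|y|)\,g(1-|y|).\tag{16}$$

So $X(\pm1)$ are finite. The *standing front* $U:\mathbb R\to[-1,1]$ is the inverse of $X$, extended by the constants $\pm1$.

The reflection $(x,u)\mapsto(L-x,-u)$ replaces $f(y)$ by $-f(-y)$. This is a nonlinearity of the same kind, with the roles of odd and even $n$ exchanged. It therefore suffices to prove one-sided estimates. From now on, constants $C$ are independent of $n$.

**Lemma 9.** *In case (I), $f\in\mathcal C^s$ for every $s<p-1$. In case (II), $f\in\mathcal C^g$. For large $n$,*

$$W=w_n(1+O(\theta_n))\ \text{ on }I_n,\qquad w_{n+1}\le C\theta_nw_n,\qquad w_n^{1/p}\le\theta_n.\tag{17}$$

*For large odd $n$,*

$$\int_{-1}^{\alpha_n}(\zeta g(\zeta))^{-1/p}dy\le C\theta_n^3,\qquad\int_{\alpha_{n+2}}^{\alpha_n}\frac{dy}{|f|}\le\begin{cases}(1+\theta_n)\tau_n&\text{in case (I)},\\ \theta_n\tau_n&\text{in case (II)},\end{cases}\tag{18}$$

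*and, uniformly for $y\in[\alpha_n,0]$ as $n\to\infty$,*

$$w_{n-1}(y-\alpha_n)\le o(1)\,\big(W(y)-W(\alpha_n)\big)^{1/p'}.\tag{19}$$

*Proof.* In case (II), $f\in\mathcal C^g$ because $g$ is subadditive and $\zeta$ is Lipschitz.

In case (I) we have $|\zeta^{(j)}|\le C_j\zeta^{1-j}$ and $|g^{(j)}(r)|\le C_jr^{-j}g(r)$. For $s=k+\alpha<p-1$ it follows that $|f^{(j)}|\le C_{j,s}\zeta^{s-j}$ for $\frac12\le|y|<1$. Thus $f\in C^k(\mathbb R)$. To estimate $f^{(k)}(y)-f^{(k)}(\tilde y)$, use the bound with $j=k+1$ when $|y-\tilde y|$ is less than a small multiple of $\zeta(y)$, and the bound with $j=k$ otherwise. This gives $f\in\mathcal C^s$.

The oscillation of $W$ on $I_n$ is at most $C\theta_nd_ng(d_n)$. In case (I), the numbers $e_k$ alter $\zeta$ by at most $\theta_nd_n$ between $z_n$ and $(-1)^n$, and so alter $g(\zeta)$ by at most $C\theta_ng(d_n)$ there. This proves the first part of (17). The other parts follow from $w_n\asymp d_ng(d_n)$ and the choice of $d_n$.

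Since $\zeta\ge\operatorname{dist}(\cdot,Z)$, the gap $(z_{k+2},z_k)$ contributes at most $C\Lambda(d_k)$ to the first integral in (18), and $(z_n,\alpha_n)$ contributes at most $\Lambda(d_n)$. So (13) gives the first bound in (18).

In case (I) we have $|f|\ge g(\theta_{n+2}d_{n+2})=d_n^{p-1+o(1)}$ on $[\alpha_{n+2},\beta_n]$. With (15), this gives the second bound in (18). Also

$$W(y)-W(\alpha_n)\ge C^{-1}(y-\alpha_n)\,g(\theta_nd_n).$$

This follows from (14) if $y-\alpha_n\ge\theta_nd_n$, and from $\zeta\ge\theta_nd_n$ on $[\alpha_n,y]$ otherwise. Since $w_{n-1}/g(\theta_nd_n)\to0$ and $W$ is bounded, we obtain (19).

In case (II), concavity gives $g(r)\ge C^{-1}r\geq C^{-1}r^{p'-1}$ for $r\le1$. Hence $1/g(r)\le C(rg(r))^{-1/p}$, and the second integral in (18) is bounded, whilst $\theta_n\tau_n\to\infty$. Finally (14) gives $W(y)-W(\alpha_n)\ge C^{-1}(y-\alpha_n)^{p'}$, which implies (19). ∎

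### 4.2 Barriers and Estimates

We first construct travelling supersolutions whose profiles are close to $U$.

**Lemma 10.** *There is $K>0$ such that the following holds for all large $n$. Write $\theta=\theta_n$ and $w=w_n$, and let $(\alpha,\beta,c)$ be given by one of:*

*(a) $n$ odd, $\alpha=\alpha_n$, $\beta=1$, $c=-(1+K\theta)w/\sigma$;*

*(b) $n$ even, $\alpha=\alpha_{n+1}$, $\beta=\beta_n$, $c=(1-K\theta)w/\sigma$;*

*(c) $\alpha$ as in (a) or (b), $\beta=\frac12$, $c=0$.*

*Then there is a non-decreasing $\Psi\in C^1(\mathbb R)$ with range $[\alpha,\infty)$, such that $\varphi(\Psi')$ is Lipschitz, $\Psi'>0$ wherever $\Psi>\alpha$, and*

$$(\varphi(\Psi'))'+c\Psi'+f(\Psi)\le0\quad\text{a.e. on }\{\Psi<\beta\},\tag{20}$$

$$|\Psi^{-1}(y)-X(y)|\le C\theta\quad\forall y\in(\alpha,\beta].\tag{21}$$

*Proof.* On $[\alpha,\beta]$ define

$$V=W-W(\alpha),\qquad S(y)=\int_\alpha^y(p'V_+)^{1/p},\qquad A=V-cS.$$

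Then $|A-W|\le Cw$. We claim that

$$A\ge V/2\ \text{ on }[\alpha,0],\qquad A\ge\theta W\ \text{ on }[0,\beta],\qquad A(\beta)>0.\tag{22}$$

In (c) this is clear.

In (a) we have $A\ge V$, so we need only consider $y\in[0,1]$ with $W(y)\le2W(\alpha)$. There $S(y)\ge\sigma-Cw^{1/p}\ge\sigma(1-C\theta)$. By (17),

$$A-W\ge w\big[(1+K\theta)(1-C\theta)-(1+C\theta)\big],$$

with $C$ independent of $K$. This is positive if $K$, and then $n$, are large.

In (b), estimate (19) with index $n+1$ gives $cS\le c(y-\alpha)(p'V)^{1/p}\le V/2$ on $[\alpha,0]$. On $[0,\beta]$ we use $S\le\sigma$ and (17) to obtain, for large $K$,

$$A\ge W-C\theta w-(1-K\theta)w\ge W-(1-\theta)W(\beta)\ge\theta W.$$

This proves (22).

Next we show that

$$\int_\alpha^\beta|A^{-1/p}-W^{-1/p}|\,dy\le C\theta.\tag{23}$$

By (14), (16) and (22), the part where $1-|y|\le d_n/\theta$ contributes at most $C\theta^{-1/p}\Lambda(d_n/\theta)$. This is at most $C\theta$, by (12) and (13). On the remaining part $W\ge C^{-1}w/\theta$, so $A/W=1+O(\theta)$. Since $W^{-1/p}$ is integrable, (23) follows.

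Let $Q=(p'A)^{1/p}$, and let $\Psi$ be the inverse of $y\mapsto\int_0^yQ^{-1}$. Extend $\Psi$ by $\alpha$ to the left, and affinely with slope $Q(\beta)$ to the right. Then (23) gives (21). Where $\alpha<\Psi<\beta$, the left side of (20) is the value at $\Psi$ of

$$A'+cQ+f=c\big(Q-(p'V_+)^{1/p}\big).$$

This is non-positive, because $c(A-V)=-c^2S\le0$. Where $\Psi=\alpha$, (20) holds because $f(\alpha)<0$. ∎

We now define the solutions to be studied. Put

$$\Delta=1/\sigma,\qquad L=4\Delta+4\big(X(1)-X(-1)\big)+8,\qquad\epsilon_*=\min\{\tfrac14,\ \tfrac\Delta4,\ X(\tfrac14),\ -X(-\tfrac14)\},$$

and $\epsilon_0=\epsilon_*/2$. Let $N$ be a large odd integer. For $n=N,N+1$, choose $\alpha_n'$ strictly between $\alpha_n$ and $z_n$. In case (I), take it so close to $\alpha_n$ that the solution of $y'=f(y)$ passes from $\alpha_n$ to $\alpha_n'$ in a time less than $\tau_{N-1}$. We start at time $\tau_{N-1}$, from data satisfying $\alpha_N'\le u_0\le\alpha_{N+1}'$ and

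$$\begin{aligned}u_0(x)&\le\max\{\alpha_N,\ U(\epsilon_0-x),\ U(x-\tfrac L2+\epsilon_0)\},\\ u_0(x)&\ge\min\{\alpha_{N+1},\ U(L-x-\epsilon_0),\ U(x-\tfrac L2-\epsilon_0)\}.\end{aligned}\tag{24}$$

Each of the two lower bounds lies strictly below each of the two upper bounds. At $x=0$ and $x=L$ the lower bounds are negative and the upper bounds are positive. So the admissible data include an $L^\infty$ ball centred on a function in $C_c^\infty(0,L)$. Either boundary condition in (2) may be used.

In case (I), $f$ is Lipschitz, and $u$ denotes the unique solution of (1) and (2) with these data.

In case (II) we use an approximation. For $0<\lambda\le1$ and $n\ge N$, we replace $f$ during $[\tau_{n-1},\tau_n]$ by

$$f_n^\lambda(y)=\begin{cases}f(y)+\lambda y\,|y-z_n|\,|y-z_{n+1}|,&y\text{ between }z_n\text{ and }z_{n+1},\\0,&\text{otherwise}.\end{cases}$$

These functions are bounded and continuous. So Schauder's fixed point theorem provides a solution on each successive time interval, and $u=u^\lambda$ denotes any solution obtained in this way. Comparison with constants shows that $u$ lies between $z_n$ and $z_{n+1}$ during $[\tau_{n-1},\tau_n]$. The constants $C$ below are independent of $N$ and $\lambda$.

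In both cases $|u|\le1$ and

$$(-1)^nu(x,t)\le|\beta_n|\qquad\text{for }n\ge N,\ t\le\tau_n.\tag{25}$$

In case (I) this follows by comparison with the solution of $y'=f(y)$, $y(0)=\alpha_n$. By (15), that solution reaches $\beta_n$ at time $\tau_n$.

Inequality (25) says that the $n$th delay does not end early. The next lemma shows that diffusion cannot prolong it significantly.

**Lemma 11.** *There is $K_1>0$ such that the following holds for large odd $n\ge N$, with $\hat\tau_n=(1+K_1\theta_n)\tau_n$. If $u\le\alpha_n$ on $[x_1,x_2]\times[\tau_{n-1},\hat\tau_n]$, then*

$$u(x,\hat\tau_n)\le\alpha_{n+2}\qquad\forall x\in[x_1+C\theta_n,\ x_2-C\theta_n].$$

*Proof.* Write $\theta=\theta_n$. In case (I) we work on $[\tau_{n-1},\hat\tau_n]$, with $q=f$ and $\tilde\zeta=\zeta$. In case (II) we work on $[\tau_n,\hat\tau_n]$, where the reaction term is $q=f_{n+1}^\lambda$. This is strictly negative on $[\alpha_{n+2},\alpha_n]$, and we put $\tilde\zeta=\max\{\zeta,e\}$ with $e>0$ small. In both cases $q\le-g(\tilde\zeta)<0$ on $[\alpha_{n+2},\alpha_n]$.

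Define $y_0=\alpha_n$ and $y_{j+1}=\max\{y_j-\theta\tilde\zeta(y_j),\alpha_{n+2}\}$. We stop on reaching $\alpha_{n+2}$, which takes finitely many steps. Let $\mu_j$ be the minimum of $g(\tilde\zeta)$ on $[y_{j+1},y_j]$, and set

$$T_j=\frac{y_j-y_{j+1}}{(1-\theta)\mu_j},\qquad\ell_j=\big(p'(y_j-y_{j+1})\big)^{1/p'}(\theta\mu_j)^{-1/p}.$$

Suppose that $u\le y_j$ on a rectangle $[x_0-\ell_j,x_0+\ell_j]\times[t_0,t_0+T_j]$ within the time interval considered. On this rectangle let

$$\bar u=y_j-(1-\theta)\mu_j(t-t_0)+\frac1{p'}(\theta\mu_j)^{1/(p-1)}|x-x_0|^{p'}.$$

Then $\bar u_t-(\varphi(\bar u_x))_x=-\mu_j$ and $\bar u\ge y_{j+1}$. On the parabolic boundary, $\bar u\ge y_j$. Wherever $u>\bar u$, we have $q(u)\le-\mu_j$. Testing the difference of the equations with $(u-\bar u)_+$ gives $u\le\bar u$. In particular, $u(x_0,t_0+T_j)\le y_{j+1}$.

We apply this for all admissible $x_0$ and $t_0$, and for each $j$ in turn. It shows that $u\le\alpha_{n+2}$ after a time $\sum T_j$, on the interval shortened at each end by $\sum\ell_j$.

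By (12) and the Lipschitz bound on $\tilde\zeta$, both $\tilde\zeta$ and $g(\tilde\zeta)$ vary by a factor $1+O(\theta)$ on each step. Hence

$$\sum T_j\le(1+C\theta)\int_{\alpha_{n+2}}^{\alpha_n}\frac{dy}{|f|}.$$

By (18), and since $\tau_{n-1}\le C\theta\tau_n$, the process is complete by time $\hat\tau_n$ if $K_1$ is large. Each step except the last has length $\theta\tilde\zeta(y_j)$, and so

$$\ell_j\le C\theta^{-2/p}\int_{y_{j+1}}^{y_j}(\zeta g(\zeta))^{-1/p}dy.$$

The last $\ell_j$ is at most a constant times its predecessor. By (18), $\sum\ell_j\le C\theta^{3-2/p}\le C\theta$. ∎

We say that $B(\alpha,\xi,\epsilon)$ holds at time $t$ if

$$u(x,t)\le\max\{\alpha,\ U(\epsilon-x),\ U(x-\xi+\epsilon)\}\qquad\forall x\in[0,L].$$

The third entry represents a front at $\xi$. The second allows for the boundary layer in the Dirichlet case.

**Proposition 12.** *Let $N$ be large, $n\ge N$, $|\xi-L/2|\le\Delta$ and $0\le\epsilon\le\epsilon_*$. In case (II), let $\lambda$ be sufficiently small, depending on $n$.*

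*(i) If $n$ is odd and $B(\alpha_n,\xi,\epsilon)$ holds at time $\tau_{n-1}$, then $B(\alpha_{n+2},\xi-\Delta,\epsilon+C\theta_n)$ holds at time $\hat\tau_n$.*

*(ii) If $n$ is even and $B(\alpha_{n+1},\xi,\epsilon)$ holds at some time in $[\tau_{n-1},2\tau_{n-1}]$, then $B(\alpha_{n+1},\xi+\Delta,\epsilon+C\theta_n)$ holds at time $\tau_n$.*

*Proof.* Let $t_0$ and $t_1$ be the initial and final times in the statement. Take $\theta$, $w$, $\alpha$, $\beta$, $c$ and $\Psi$ from Lemma 10(a) or (b), according to the parity of $n$. Let $\Psi_0$ be the profile from Lemma 10(c) with the same $\alpha$. We have $u\le\beta$ on $[t_0,t_1]$, by $|u|\le1$ in (i) and by (25) in (ii). Also, by (17),

$$c(t_1-t_0)=(-1)^n\Delta+O(\theta).\tag{26}$$

Let $C_0$ be the constant in (21). Define

$$\xi(t)=\xi+c(t-t_0),\qquad\epsilon(t)=\epsilon+C_0\theta+\theta w(t-t_0)\le\epsilon+C\theta,$$

$$\bar u(x,t)=\max\{\Psi_0(\epsilon(t)-x),\ \Psi(x-\xi(t)+\epsilon(t))\}.$$

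By the choice of $L$, the regions where the two entries exceed $\alpha$ are separated by an interval on which both equal $\alpha$. Thus $\bar u$ is $C^1$ and $\varphi(\bar u_x)$ is Lipschitz. By the choice of $\epsilon_*$, the first entry is less than $\frac12$ on $[0,L]$.

By (21), $u\le\bar u$ at time $t_0$. At the boundary we have $\bar u\ge0$ and $\bar u_x(0,t)\le0\le\bar u_x(L,t)$. On the set $\{u>\bar u\}$ we have $\bar u<\beta$, so (20) gives, almost everywhere there,

$$\bar u_t-(\varphi(\bar u_x))_x-f(\bar u)\ge\theta w|\bar u_x|.$$

Let $q$ be the reaction term in the equation for $u$. We claim that, on the same set,

$$q(u)-f(\bar u)\le\theta w|\bar u_x|+C_n(u-\bar u),\tag{27}$$

with $C_n$ depending on $n$. In case (I) this holds because $f$ is Lipschitz. In case (II), choose $\eta>0$ such that $\alpha+2\eta<0$ and $f$ is Lipschitz on $[\alpha,\alpha+2\eta]$. There are three possibilities.

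- If $u\le\alpha+2\eta$, then $q(u)\le f(u)$, and the Lipschitz bound gives (27).
- If $\bar u\ge\alpha+\eta$, then $|\bar u_x|$ has a positive lower bound depending on $n$. For small $\lambda$, (27) follows from $|q(u)-f(u)|\le4\lambda$ and the uniform continuity and boundedness of $f$.
- Otherwise $u-\bar u\ge\eta$, and (27) follows from boundedness.

Now test the difference of the equations with $(u-\bar u)_+$. The boundary terms are non-positive for both boundary conditions, so Gronwall's lemma gives $u\le\bar u$. By (21),

$$B(\alpha,\xi(t),\epsilon+C\theta)\ \text{ holds at each time }t\in[t_0,t_1].$$

With (26), this proves (ii).

In (i) we have $c<0$. So $B(\alpha_n,\xi-\Delta,\epsilon')$ holds throughout $[t_0,t_1]$, with $\epsilon'=\epsilon+C\theta$. Thus $u\le\alpha_n$ during this time on

$$[\,\epsilon'-X(\alpha_n),\ \xi-\Delta-\epsilon'+X(\alpha_n)\,].$$

By Lemma 11, $u(\cdot,\hat\tau_n)\le\alpha_{n+2}$ on this interval shortened at each end by some $\ell\le C\theta$. Outside the shortened interval,

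$$\max\{U(\epsilon'+\ell-x),\ U(x-\xi+\Delta+\epsilon'+\ell)\}\ge\alpha_n,$$

so this maximum bounds $u$ there. Hence $B(\alpha_{n+2},\xi-\Delta,\epsilon'+\ell)$ holds at time $\hat\tau_n$. ∎

### 4.3 Non-Convergent Solutions to [P]

**Theorem 13.** *Fix $L>0$ and either boundary condition in (2).*

*(i) Let $p>2$. There is $f\in\bigcap_{0<s<p-1}\mathcal C^s$, smooth on $(-1,1)$, with $f(\pm1)=0$ and $yf(y)>0$ for $0<|y|<1$, which has the following property. For some $x_*\in(0,L)$, and all initial data in some $L^\infty$ ball centred on a function in $C_c^\infty(0,L)$, the unique solution to [P] satisfies $|u|\le1$ and*

$$\liminf_{t\to\infty}u(x_*,t)<0<\limsup_{t\to\infty}u(x_*,t).\tag{28}$$

*(ii) Let $1<p\le2$, and let $g$ be a concave modulus for which (3) fails. There are $f\in\mathcal C^g$, a point $x_*$ and a bounded solution to [P] for which (28) holds.*

*Proof.* The rescaling $u(kx,k^pt)$ changes the length of the interval and multiplies $f$ by $k^p$. So we may use the length $L$ fixed in Section 4.2. We may also translate time.

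Choose $N$ so large that $C\sum_{n\ge N}\theta_n\le\epsilon_*/2$, with $C$ from Proposition 12. By (24), $B(\alpha_N,L/2,\epsilon_0)$ holds at time $\tau_{N-1}$. Apply parts (i) and (ii) of Proposition 12 alternately. It follows that $B(\alpha_{n+1},L/2,\epsilon_*)$ holds at time $\tau_n$ for every even $n>N$. At $x_*=(L-\Delta)/2$ this gives

$$u(x_*,\tau_n)\le\max\{-\tfrac12,\ U(-\Delta/4)\}<0\qquad(n\text{ even}).\tag{29}$$

Apply the same argument to $-u(L-x,t)$, using the second line of (24). The parities are now exchanged, so we begin with part (ii). At the times $\tau_n$ with $n$ odd, the reflected bound has its front at $L/2+\Delta$. Hence

$$u(x_*,\tau_n)\ge\min\{\tfrac12,\ U(\Delta/4)\}>0\qquad(n\text{ odd}).\tag{30}$$

With Lemma 9, this proves (i).

In case (II), each of the inequalities (29) and (30) involves finitely many stages. So it holds for $u^\lambda$ once $\lambda$ is small enough. By (R2), there is a sequence $\lambda\to0$ along which $u^\lambda$ and $u^\lambda_x$ converge locally uniformly on $[0,L]\times[\tau_N,\infty)$. The source in the equation for $u^\lambda$ differs from $f(u^\lambda)$ by at most $4\lambda$. The limit is therefore a bounded solution to [P], and it satisfies (29) and (30) for all $n\ge N$. ∎

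The two thresholds now follow.

**Theorem 14.** *Fix $1<p<\infty$, $L>0$ and either boundary condition in (2).*

*(i) Let $s>0$. Every bounded solution to [P] converges for every $f\in\mathcal C^s$ if and only if $s\ge p-1$.*

*(ii) Let $p\le2$, and let $g$ be a concave modulus. Every bounded solution to [P] converges for every $f\in\mathcal C^g$ if and only if (3) holds.*

*Proof.* Sufficiency is Corollary 8. Necessity is Theorem 13, where for $p\le2$ and $s<p-1$ we take $g(r)=r^s$. ∎

## 5 Discussion

We leave two questions open. The first concerns $1<p\le2$. There our construction uses the freedom of a solution to leave a non-Lipschitz zero of $f$ at a prescribed time. We do not know whether non-convergence can occur in this range for an open set of data with unique solutions, as it does for $p>2$. The second concerns reaction terms $f(x,u)$. The examples of Section 4 show that $s\ge p-1$ remains necessary in that class, but our proof of sufficiency depends on the first integral (4).
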